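\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\SR}{\mathcal{S}_{\mathrm{R}}}
\newcommand{\SCH}{\mathcal{S}_{\mathrm{CH}}}
\newcommand{\SD}{\mathcal{S}_{\mathrm{D}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{The KPZ equation from four iterated integrals}
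\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hairer's theorem that the Cole--Hopf solution to the periodic KPZ
equation is a continuous function of the initial condition and of an enhanced noise living in the
first four Wiener chaoses. Our enhancement consists of four terms of the chaos
expansion of the propagator of the stochastic heat equation, recorded on dyadic time intervals.
The truncated expansion is multiplicative up to an error of order almost $5/4$ in the length of the
interval, and a contraction argument removes this error. The resulting solution map is
defined for all times and all continuous initial conditions, and it is the unique continuous
extension of the classical one.
\end{abstract}

\tableofcontents

\section{Introduction}

This article is concerned with the pathwise solution theory for the equation of Kardar, Parisi and
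Zhang \cite{KPZ}, which is formally written as
\begin{equation}\label{e:KPZ}
\partial_t h=\partial_x^2h+\lambda(\partial_xh)^2-\infty+\xi\;.
\end{equation}
The space variable lies in $S^1=\R/2\pi\Z$, the constant $\lambda>0$ is fixed, and $\xi$ is a
space-time white noise on a probability space $\Omega$, normalised by
$\E\,\xi(x,t)\xi(y,s)=4\pi\delta(x-y)\delta(t-s)$. Writing $W$ for the time integral of $\xi$, let
$Z$ be the continuous mild solution to the It\^o equation
\begin{equation}\label{e:SHE}
dZ=\partial_x^2Z\,dt+\lambda Z\,dW\;,\qquad Z_0=e^{\lambda h_0}\;.
\end{equation}
The Cole--Hopf solution to \eqref{e:KPZ} is $\SCH(h_0,\omega)=\lambda^{-1}\log Z$, see \cite{BG}.

This definition only gives a measurable function of the noise. Hairer
\cite[Thm~1.1]{Hai13} proved that it becomes a continuous function once the noise is supplemented
by polynomial functionals of degree at most four. His proof expands $h$ over binary trees, controls the
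resulting processes by Feynman diagrams, and solves for the remainder with rough paths in the space
variable. The equation has since been treated by regularity structures \cite{Hai14,FH}, by
paracontrolled calculus \cite{GP}, and by renormalisation group and flow equations \cite{KM,CF}.
Pathwise theories for \eqref{e:SHE} are given in \cite{HP,GP}. Each of these approaches combines a
calculus for singular products with the construction of a family of renormalised stochastic objects.

We show that the theorem can be proved with much less: a moment bound obtained by induction,
one application of Banach's fixed point theorem, and a geometric series. The statement is as follows, where
$\CC$ denotes the continuous functions on $S^1$ and $\CC^\gamma$ the H\"older spaces.

\begin{theorem}\label{theo:main}
There are a separable Fr\'echet space $\CW$, a closed (hence Polish) subset $\CX\subset\CW$, a measurable
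map $\Psi\colon\Omega\to\CX$, and a map $\SR\colon\CC\times\CX\to C([0,\infty),\CC)$ with the
following properties.
\begin{enumerate}
\item For every $\gamma\in[0,\frac12)$, the map $\SR$ is continuous from $\CC\times\CX$ to
$C((0,\infty),\CC^\gamma)$, and from $\CC^\gamma\times\CX$ to $C([0,\infty),\CC^\gamma)$.
\item For every $h_0\in\CC$, one has $\SCH(h_0,\omega)=\SR(h_0,\Psi(\omega))$ almost surely.
\item For every $\ell\in\CW^\star$, the random variable $\ell(\Psi)$ lies in the sum of the first
four Wiener chaoses of $\xi$.
\end{enumerate}
\end{theorem}

\begin{remark}
To obtain \cite[Thm~1.1]{Hai13}, take $h_0\in\CC^\beta$ and $\gamma=\frac12-\beta$. That theorem allows for a
lower semicontinuous explosion time $T_\star$, and adjoins a point at infinity to $\CC^\gamma$ for this purpose.
Here one can take $T_\star\equiv+\infty$ on all of $\CC^\beta\times\CX$. (Absence of explosion
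was proved in the paracontrolled setting in \cite{GP}.) As in the continuity statement of
\cite{Hai13}, continuity in $\CC^\gamma$ refers to positive times when $h_0\notin\CC^\gamma$.
\end{remark}

Although we construct $\SR$ with the help of \eqref{e:SHE}, it can be characterised in terms of the KPZ
equation alone. Call a function $G\in C([0,\infty),C^\infty(S^1))$ a \emph{driver}. The equation
\begin{equation}\label{e:classical}
\partial_th=\partial_x^2h+\lambda(\partial_xh)^2+\partial_tG
\end{equation}
is then a classical PDE for $h-G$, and we denote its solution by $\SD(h_0,G)$. We say that
$X\in\CX$ \emph{represents} $G$ if $\SR(\cdot,X)=\SD(\cdot,G)$. Fix also an even function
$\phi\in C_c^\infty(\R,[0,1])$ with $\phi(0)=1$. Let $J_\eps$ multiply the $k$th Fourier
mode by $\phi(\eps k)$, and set $W_\eps=J_\eps W$ and $C_\eps=\sum_{k\in\Z}\phi(\eps k)^2$.

\begin{theorem}\label{theo:approx}
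The elements that represent a driver are dense in $\CX$, so that $\SR$ is the unique continuous
extension of the classical solution map. Every smooth driver is represented.
Furthermore, there are random elements $\Psi_\eps$ of $\CX$ that almost surely represent
$W_\eps-\lambda C_\eps t$ and converge to $\Psi$ in probability as $\eps\to0$.
\end{theorem}

Our starting point is due to Gubinelli and Tindel \cite{GT}, who viewed the multiplicative heat
equation as a rough differential equation in \emph{time}, driven by operator-valued iterated
integrals. With three such integrals, estimated in Hilbert--Schmidt norm, they treated noises
$(1-\partial_x^2)^{-\nu/2}\xi$ with $\nu>\frac13$. Shao, Li and Oh \cite{SLO} recently reached every $\nu>0$
by means of random tensor estimates, again with three integrals. White noise is not covered by
their result, and they suggest that it requires an analysis in two parameters. We observe that it suffices to
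add a fourth integral, and that on $L^q$ with $q$ large the necessary operator bounds follow from
Minkowski's inequality.

The other ingredients also have precedents. Proposition~\ref{prop:sew} is a dyadic variant of the
multiplicative sewing lemma of Feyel, de La Pradelle and Mokobodzki \cite{FLM}, which generalises
Lyons' extension theorem \cite{Lyons}; see also \cite{CL,GHN}. The chaos expansion of the
propagator and its moment bounds are classical, see \cite{Walsh,AKQ}. The iteration of a short-time
lower bound, which we use to prove positivity, goes back to Mueller \cite{Mueller}.

\begin{remark}
Our space $\CX$ is different from the one in \cite{Hai13}, and our proof relies on the substitution $Z=e^{\lambda h}$.
It therefore does not replace the general theories for perturbations of \eqref{e:KPZ} that
cannot be linearised. Nor do we reprove the separate results of \cite{Hai13} on the fine structure of solutions.
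\end{remark}

In Section~\ref{sec:ideas}, we define the objects appearing in the two theorems and reduce their proofs to
three propositions. The two deterministic ones are proved in Section~\ref{sec:FP}, and the probabilistic one
in Section~\ref{sec:stoch}. Appendix~\ref{sec:heat} records the heat kernel bounds that we use.
Apart from these, we rely only on basic stochastic integration, on the solvability of \eqref{e:SHE} by Picard
iteration \cite{Walsh,DPZ}, and on the classical theory of linear parabolic equations \cite{Friedman}.

\subsection{Notation}

We write $\CC^\gamma$ for the closure of the smooth functions in the $\gamma$-H\"older norm, with
$\CC^0=\CC$. Spaces of paths carry the topology of locally uniform convergence. The heat
semigroup is $P_t=e^{t\partial_x^2}$ and its kernel is $p_t$.

Throughout, $q\ge17$ and $T\ge1$ are integers, $q'$ is the conjugate exponent of $q$, and
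\[
\alpha=\frac14-\frac2q>0\;,\qquad\theta=\frac54-\frac4q>1\;.
\]
We identify a kernel $K(x,y)$ on $S^1\times S^1$ with the operator $f\mapsto\int K(\cdot,y)f(y)\,dy$.
Its operator norm on $L^q(S^1)$ is denoted by $\|K\|$. By H\"older's inequality, it is bounded by the
Hille--Tamarkin norm:
\begin{equation}\label{e:HT}
\|K\|\le|K|_q:=\Bigl(\int\Bigl(\int|K(x,y)|^{q'}dy\Bigr)^{q/q'}dx\Bigr)^{1/q}\;.
\end{equation}
For a random variable $F$, we set $\|F\|_q=(\E|F|^q)^{1/q}$.

Let $\CD$ be the set of intervals $[j2^{-k},(j+1)2^{-k}]$ with integers $j,k\ge0$, and let
$\CD_T$ consist of those contained in $[0,T]$. The left and right halves of $I\in\CD$ are $I_-$ and
$I_+$. For objects indexed by two times, we write $K_I=K_{t,s}$ when $I=[s,t]$.

\section{Main results and ideas of proof}\label{sec:ideas}

Iterating the mild form of \eqref{e:SHE} expands its propagator from time $s$ to time $t$ into the
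iterated integrals
\begin{equation}\label{e:formal}
Y^0_{t,s}=P_{t-s}\;,\qquad Y^{n+1}_{t,s}=\lambda\int_s^tP_{t-r}\,dW(r)\,Y^n_{r,s}\;,
\end{equation}
where $dW(r)$ acts by multiplication. We will see that the operator $Y^n_{t,s}$ has size roughly $(t-s)^{n/4}$.
Dropping the terms with $n\ge5$ thus produces an error of order $(t-s)^{5/4}$. Since $\frac54>1$, such
errors vanish in the limit when we multiply along finer and finer partitions. The
propagator can therefore be recovered from $Y^1,\dots,Y^4$ by a deterministic and stable procedure.

\subsection{The enhanced noise and its propagator}

Let $\CW$ be the space of families of kernels $X=(X^n_I:1\le n\le4,\ I\in\CD)$ such that
\begin{equation}\label{e:norm}
\|X\|_{q,T}^q:=\sum_{n=1}^4\sum_{I\in\CD_T}|I|^{2-nq/4}\,|X^n_I|_q^q<\infty
\end{equation}
for all $q$ and $T$. Each of these seminorms defines a separable Banach space $\CW_{q,T}$, namely a weighted
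$\ell^q$-sum of mixed Lebesgue spaces. Since $\CW$ is a closed subspace of their countable product, it is a separable
Fr\'echet space.

We always set $X^0_I=P_{|I|}$. Let $\CY\subset\CW$ be the set on which Chen's relations
\begin{equation}\label{e:Chen}
X^n_I=\sum_{k=0}^nX^k_{I_+}X^{n-k}_{I_-}\;,\qquad n\le4\;,\quad I\in\CD\;,
\end{equation}
hold. It is closed by \eqref{e:HT}. For $X\in\CY$, the truncated propagator is
\[
A_I=X^0_I+X^1_I+\dots+X^4_I\;.
\]

\begin{proposition}\label{prop:sew}
Let $X\in\CY$ and $I\in\CD$, and divide $I$ into equal parts $I_1,\dots,I_{2^m}$, listed from left to right.
The limit
\begin{equation}\label{e:defU}
U_I(X)=\lim_{m\to\infty}A_{I_{2^m}}\cdots A_{I_1}
\end{equation}
exists in the operator norm of every $L^q$, and is continuous in $X$. For each $q$ and $T$, the family
$(U_I)_{I\in\CD_T}$ is the only family of bounded operators on $L^q$ such that
\begin{equation}\label{e:charU}
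U_I=U_{I_+}U_{I_-}\;,\qquad\sup_{I\in\CD_T}|I|^{-\theta}\|U_I-A_I\|<\infty\;.
\end{equation}
The supremum is bounded uniformly over sets of the form $\{\|X\|_{q,T}\le M\}$.
\end{proposition}

For dyadic rationals $s\le t$, let $U_{t,s}$ be the ordered product of the $U_I$ over a partition of
$[s,t]$ into elements of $\CD$, with $U_{s,s}$ the identity. By \eqref{e:charU}, it does not depend on the partition, and
$U_{t,u}U_{u,s}=U_{t,s}$. Spatial regularity is not built into \eqref{e:norm}, but it follows from this identity.

\begin{proposition}\label{prop:reg}
There is a map $Q$, continuous from $\CY$ to $C([0,\infty),\CL(\CC,\CC^\gamma))$ for every
$\gamma<\frac12$, such that $U_{t,0}=P_t+Q_t$ on $\CC$ for dyadic $t$. Moreover, given $X\in\CY$ and $T$, there is
$\delta>0$ such that $U_{t,s}1\ge\frac12$ for all dyadic $s\le t\le T$ with $t-s\le\delta$.
\end{proposition}

The probabilistic input is the following. We include the case $\eps=0$, for which $W_0=W$.

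\begin{proposition}\label{prop:stoch}
There are random elements $\Psi_\eps$ of $\CY$, $\eps\in[0,1]$, with the following properties.
\begin{enumerate}
\item[(a)] As $\eps\to0$, one has $\Psi_\eps\to\Psi_0$ in probability.
\item[(b)] For $\ell\in\CW^\star$, the variable $\ell(\Psi_\eps)$ lies in the sum of the first four Wiener chaoses.
\item[(c)] For dyadic $s<t$ and $f\in\CC$, one has $U_{t,s}(\Psi_\eps)f=Z_t$ almost surely, where $Z$ solves
\begin{equation}\label{e:SHEeps}
dZ=\partial_x^2Z\,dt+\lambda Z\,dW_\eps\;,\qquad Z_s=f\;.
\end{equation}
\end{enumerate}
\end{proposition}

\subsection{The solution map}

Given a driver $G$ and $f\in\CC$, set $V^G_{t,s}f=e^{\lambda G_t}w_t$, where $w$ solves
\begin{equation}\label{e:w}
\partial_tw=e^{-\lambda G}\partial_x^2\bigl(e^{\lambda G}w\bigr)\;,\qquad w_s=e^{-\lambda G_s}f\;.
\end{equation}
This is the heat equation with lower order terms whose coefficients are continuous in time and smooth in space.
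It has a unique classical solution and obeys the maximum principle, so the $V^G_{t,s}$ form an evolution family of
bounded, positivity preserving operators on $\CC$. Substituting $w=e^{\lambda(h-G)}$ shows that
\begin{equation}\label{e:SD}
\SD(h_0,G)(t)=\lambda^{-1}\log V^G_{t,0}e^{\lambda h_0}\;.
\end{equation}

\begin{definition}
An element $X\in\CY$ is a \emph{lift} of the driver $G$ if $U_I(X)=V^G_I$ on $\CC$ for every $I\in\CD$.
The space $\CX\subset\CY$ is the closure in $\CW$ of the set of all lifts of drivers.
\end{definition}

Granting the three propositions, we can now prove the results of the introduction.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
For $h_0\in\CC$ and $X\in\CX$, set $Z_t=(P_t+Q_t(X))e^{\lambda h_0}$. We first show that $Z$ is strictly
positive. The operators $U_{t,s}(X)$ preserve non-negativity when $X$ is a lift, and hence, by continuity, for
every $X\in\CX$. Take $\delta$ as in Proposition~\ref{prop:reg}, which we may assume to be dyadic. If
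$s\le t\le T$ are dyadic, $t-s\le\delta$, and $Z_s\ge c>0$, then
\[
Z_t=U_{t,s}Z_s\ge c\,U_{t,s}1\ge c/2\;.
\]
It follows that $Z_t\ge2^{-\lceil T/\delta\rceil}\min Z_0$ for dyadic $t\le T$, and by continuity for all
$t\le T$. We can thus define
\[
\SR(h_0,X)(t)=\lambda^{-1}\log Z_t\;.
\]
The map $f\mapsto(P_tf)_t$ is continuous from $\CC$ to $C((0,\infty),\CC^\gamma)$ and from $\CC^\gamma$ to
$C([0,\infty),\CC^\gamma)$. The exponential is continuous on $\CC^\gamma$, and the logarithm is continuous on
the open subset of strictly positive functions. The first claim therefore follows from
Proposition~\ref{prop:reg}.

Next, let $\eps>0$ and $G=W_\eps-\lambda C_\eps t$. Since $W_\eps(\cdot,x)$ has quadratic variation
$2C_\eps t$, It\^o's formula gives $de^{\lambda G}=\lambda e^{\lambda G}dW_\eps$. In view of \eqref{e:w}, the
process $V^G_{t,s}f$ is then the solution to \eqref{e:SHEeps}. Applying Proposition~\ref{prop:stoch}(c) to a
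countable dense set of functions $f$, we see that $\Psi_\eps$ is almost surely a lift of $G$. Since $\CX$ is closed, part (a)
implies that $\Psi_0\in\CX$ almost surely. We set $\Psi=\Psi_0$, and redefine it on the exceptional null set to be $0$,
which is a lift of $G=0$.

By part (c) with $\eps=0$, the process $Z$ built from $X=\Psi(\omega)$ almost surely agrees with the solution to
\eqref{e:SHE} at all dyadic times. Both are continuous in time, which proves the second claim. The third claim is part (b).
\end{proof}

\subsection{Smooth drivers}

\begin{proof}[Proof of Theorem~\ref{theo:approx}]
By \eqref{e:SD} and continuity in time, a lift of $G$ represents $G$. This gives the density statement, and the
statement about $\Psi_\eps$ was obtained in the previous proof.

Let now $G$ be smooth. Define $X^n_{t,s}$ for all $n\ge0$ by \eqref{e:formal}, with $dW(r)$ replaced by
$\partial_rG_r\,dr$. By induction, for $s<t\le T$,
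\[
|X^n_{t,s}(x,y)|\le\frac{c^n(t-s)^n}{n!}\,p_{t-s}(x-y)\;,\qquad c=\lambda\sup_{r\le T}\|\partial_rG_r\|_\infty\;.
\]
By \eqref{e:heat1}, the first four terms define an element $X\in\CW$, and splitting the time integrals at the midpoint of $I$
gives \eqref{e:Chen}. The sum over all $n$ is the Dyson series for $V^G_{t,s}$, so that
$\|V^G_I-A_I\|\lesssim|I|^5$. By the uniqueness in Proposition~\ref{prop:sew}, $X$ is a lift of $G$.
\end{proof}

\section{Fixed point argument}\label{sec:FP}

In this section, $X\in\CY$ satisfies $\|X\|_{q,T}\le M$, all times lie in $[0,T]$, and constants may depend
on $q$, $T$, $M$ and $\gamma$, but not otherwise on $X$.

\subsection{Construction of the propagator}

\begin{proof}[Proof of Proposition~\ref{prop:sew}]
By \eqref{e:HT} and \eqref{e:norm}, one has $\|X^n_I\|\le M|I|^{n/4-2/q}$ for $1\le n\le4$. By \eqref{e:Chen},
all the terms of degree at most four cancel in
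\[
D_I:=A_{I_+}A_{I_-}-A_I=\sum_{\substack{1\le k,l\le4\\k+l\ge5}}X^k_{I_+}X^l_{I_-}\;.
\]
Hence there is a constant $C$ such that
\begin{equation}\label{e:boundA}
\|A_I-P_{|I|}\|\le C|I|^\alpha\;,\qquad\|D_I\|\le C|I|^\theta\;.
\end{equation}
A family $U=A+R$ satisfies $U_I=U_{I_+}U_{I_-}$ precisely when $R$ is a fixed point of the map
\[
F(R)_I=(A+R)_{I_+}(A+R)_{I_-}-A_I\;.
\]
Since $\theta>1$, we can fix $\rho\in(2^{1-\theta},1)$. Take any $L\ge C/(1-\rho)$, and then $\delta\in(0,1]$ so small that
\[
2^{1-\theta}\bigl(1+C\delta^\alpha+L\delta^\theta\bigr)\le\rho\;.
\]
We let $F$ act on families indexed by the intervals $I\in\CD_T$ with $|I|\le\delta$, equipped with the complete norm
$\tn{R}=\sup_I|I|^{-\theta}\|R_I\|$. One has the identity
\[
F(R)_I-F(\bar R)_I=(R-\bar R)_{I_+}(A+R)_{I_-}+(A+\bar R)_{I_+}(R-\bar R)_{I_-}\;.
\]
Since $\|P_t\|\le1$ and $|I_\pm|=|I|/2$, it follows that $\tn{F(R)-F(\bar R)}\le\rho\tn{R-\bar R}$ on the closed
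ball of radius $L$. Furthermore, $\tn{F(0)}=\tn{D}\le(1-\rho)L$. Thus $F$ is a contraction of this ball, and
the iterates $F^m(0)$ converge to its fixed point, uniformly in $X$.

By induction on $m$, the operator $A_I+F^m(0)_I$ is the product appearing in \eqref{e:defU}. This product is continuous in $X$,
and hence so is its limit. We have thus proved \eqref{e:defU}, \eqref{e:charU} and the uniform bound for intervals of length at most $\delta$.
They extend to the finitely many longer intervals in $\CD_T$ by taking finite products.

Finally, given another family satisfying \eqref{e:charU}, choose $L$ larger than the corresponding supremum.
That family then agrees with $U$ on short intervals, and by multiplicativity on all intervals.
\end{proof}

\subsection{Regularity of the propagator}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
We may assume that $\gamma>0$. Choose $q$ so large that $\kappa:=\alpha-\frac\gamma2-\frac1{2q}>0$, and let $s<t$ be dyadic.
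The maximal elements of $\CD$ contained in $[s,t]$ partition this interval. At most $T$ of them have length $1$,
and at most two have any given smaller length, so that $\sum|I|^\alpha\lesssim(t-s)^\alpha$ over this partition.
By \eqref{e:charU} and \eqref{e:boundA}, one has $\|U_I-P_{|I|}\|\le C|I|^\alpha$ after increasing $C$.
Expanding the product that defines $U_{t,s}$ then yields
\begin{equation}\label{e:UP}
\|U_{t,s}-P_{t-s}\|\le\prod_I\bigl(1+C|I|^\alpha\bigr)-1\lesssim(t-s)^\alpha\;.
\end{equation}
In particular, the $U_{t,s}$ are uniformly bounded on $L^q$.

Set now $\tau_k=2^{-k}(t-s)$ and $t_k=t-\tau_k$. By \eqref{e:UP}, the operators $P_{\tau_k}U_{t_k,s}$ converge to
$U_{t,s}$ as $k\to\infty$, and for $k=0$ we have $P_{\tau_0}U_{t_0,s}=P_{t-s}$. Telescoping gives
\begin{equation}\label{e:series}
U_{t,s}-P_{t-s}=\sum_{k\ge1}P_{\tau_k}\bigl(U_{t_k,t_{k-1}}-P_{\tau_k}\bigr)U_{t_{k-1},s}\;.
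\end{equation}
Since $t_k-t_{k-1}=\tau_k$, it follows from \eqref{e:UP} and \eqref{e:heat2} that the $k$th term has norm
$O(\tau_k^\kappa)$ as an operator from $L^q$ to $\CC^\gamma$. Therefore
\begin{equation}\label{e:Ureg}
\|U_{t,s}-P_{t-s}\|_{L^q\to\CC^\gamma}\lesssim(t-s)^\kappa\;.
\end{equation}
Since $P_{t-s}1=1$, this proves the lower bound on $U_{t,s}1$.

For dyadic $t$, set $Q_t=U_{t,0}-P_t$. The series \eqref{e:series} converges uniformly in $X$ and its terms are
continuous in $X$, so $Q_t\in\CL(L^q,\CC^\gamma)$ is continuous in $X$. To control its dependence on time, write
\[
Q_t-Q_s=(U_{t,s}-P_{t-s})U_{s,0}+(P_{t-s}-1)Q_s\;.
\]
The first term is bounded by \eqref{e:Ureg}. The same bound, with $(\gamma,\kappa)$ replaced by
$(\gamma+\kappa,\kappa/2)$, shows that $Q_s$ is uniformly bounded from $L^q$ to $\CC^{\gamma+\kappa}$.
With \eqref{e:heat2}, we obtain
\[
\|Q_t-Q_s\|_{L^q\to\CC^\gamma}\lesssim(t-s)^{\kappa/2}\;.
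\]
Hence $Q$ extends to $[0,T]$ and is equicontinuous in time, uniformly in $X$. Together with the continuity in $X$ at dyadic times, this
shows that $X\mapsto Q$ is continuous into $C([0,T],\CL(L^q,\CC^\gamma))$. By \eqref{e:defU}, the restriction of $Q_t$ to $\CC$
does not depend on $q$, $T$ or $\gamma$.
\end{proof}

\section{Construction of the enhanced noise}\label{sec:stoch}

We now give a meaning to \eqref{e:formal}, with $W_\eps$ in place of $W$. For $0\le s<t$, set $Y^0_{t,s}(x,y)=p_{t-s}(x-y)$ and
\begin{equation}\label{e:defY}
Y^{n+1}_{t,s}(x,y)=\lambda\int_s^t\!\!\int p_{t-r}(x-z)\,Y^n_{r,s}(z,y)\,W_\eps(dr,dz)\;.
\end{equation}
These are It\^o integrals, of which we take versions that are jointly measurable in all variables. We write
$Y^{n,\eps}$ when the value of $\eps$ matters. Constants in this section depend on $q$, $T$ and $\lambda$, but not on $\eps$.

\subsection{Moment bounds}

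The integral of a predictable field $H$ against $W_\eps$ is the integral of $J_\eps H$ against $W$, and $J_\eps$ is a
contraction on $L^2(S^1)$. The Burkholder--Davis--Gundy and Minkowski inequalities thus give
\begin{equation}\label{e:BDG}
\Bigl\|\iint H\,W_\eps(dr,dz)\Bigr\|_q^2\lesssim\Bigl\|\int\|J_\eps H(r)\|_{L^2}^2\,dr\Bigr\|_{q/2}
\le\iint\|H(r,z)\|_q^2\,dz\,dr\;.
\end{equation}

\begin{lemma}\label{lem:moments}
There is a constant $C$ such that, for $n\ge0$, $0\le s<t\le T$ and $\tau=t-s$,
\begin{equation}\label{e:pointwise}
\|Y^n_{t,s}(x,y)\|_q^2\le c_n^2\,\tau^{(n-1)/2}\,p_\tau(x-y)\;,\qquad c_n^2=\frac{C^{n+1}}{\Gamma(\frac{n+1}2)}\;.
\end{equation}
Consequently, uniformly in $n$,
\begin{equation}\label{e:moment}
\bigl\|\,|Y^n_{t,s}|_q\bigr\|_q\lesssim c_n\,\tau^{\frac n4-\frac1{2q}}\;.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:heat1}, one has $p_\tau^2\lesssim\tau^{-1/2}p_\tau$, which is the case $n=0$ of \eqref{e:pointwise}.
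If \eqref{e:pointwise} holds for $n$, then the same inequality, \eqref{e:BDG} and the semigroup property give
\begin{align*}
\|Y^{n+1}_{t,s}(x,y)\|_q^2&\lesssim c_n^2\int_0^\tau(\tau-r)^{-\frac12}r^{\frac{n-1}2}
\int p_{\tau-r}(x-z)\,p_r(z-y)\,dz\,dr\\
&=c_n^2\,\frac{\sqrt\pi\,\Gamma(\frac{n+1}2)}{\Gamma(\frac{n+2}2)}\,\tau^{\frac n2}\,p_\tau(x-y)\;.
\end{align*}
The implicit constant does not depend on $n$, so the induction closes for $C$ large enough.

Since $q\ge q'$, Fubini's theorem and Minkowski's inequality show that any random kernel $K$ satisfies
\begin{equation}\label{e:Mink}
\E|K|_q^q\le\int\Bigl(\int\|K(x,y)\|_q^{q'}\,dy\Bigr)^{q/q'}dx\;.
\end{equation}
Inserting \eqref{e:pointwise} and the bound $\|p_\tau^{1/2}\|_{L^{q'}}\lesssim\tau^{\frac14-\frac1{2q}}$ from
\eqref{e:heat1} yields \eqref{e:moment}.
\end{proof}

\subsection{Convergence and identification}

\begin{proof}[Proof of Proposition~\ref{prop:stoch}]
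Set $\Psi_\eps=(Y^{n,\eps}_I:1\le n\le4,\ I\in\CD)$. By \eqref{e:moment},
\begin{equation}\label{e:PsiMoment}
\E\|\Psi_\eps\|_{q,T}^q\lesssim\sum_{I\in\CD_T}|I|^{3/2}=T\sum_{k\ge0}2^{-k/2}<\infty\;.
\end{equation}
Thus $\Psi_\eps\in\CW$ almost surely. It is measurable because its coordinates are and the spaces $\CW_{q,T}$ are separable.

Next, we claim that for all $n\ge0$ and $s<u<t$, almost surely,
\begin{equation}\label{e:ChenY}
Y^n_{t,s}=\sum_{k=0}^nY^k_{t,u}Y^{n-k}_{u,s}\;.
\end{equation}
For $n=0$ this is the semigroup property. If it holds for $n$, we split the integral \eqref{e:defY} at time $u$ and find
\begin{align*}
Y^{n+1}_{t,s}&=\lambda\int_s^uP_{t-u}P_{u-r}\,dW_\eps(r)\,Y^n_{r,s}
+\lambda\sum_{k=0}^n\int_u^tP_{t-r}\,dW_\eps(r)\,Y^k_{r,u}Y^{n-k}_{u,s}\\
&=P_{t-u}Y^{n+1}_{u,s}+\sum_{k=0}^nY^{k+1}_{t,u}Y^{n-k}_{u,s}\;.
\end{align*}
Here we used that $Y^{n-k}_{u,s}$ is determined by the noise up to time $u$, together with the stochastic Fubini theorem,
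which applies by \eqref{e:pointwise}. This proves \eqref{e:ChenY}, so that $\Psi_\eps\in\CY$ after modification on a null set.

\smallskip\noindent\emph{Proof of (a).} We show by induction that $\|Y^{n,\eps}_{t,s}(x,y)-Y^{n,0}_{t,s}(x,y)\|_q\to0$ for all
values of the arguments. Let $H_\eps$ be the integrand in \eqref{e:defY}. The difference at level $n+1$ is $\lambda$ times the integral
against $W$ of
\[
J_\eps(H_\eps-H_0)+(J_\eps-1)H_0\;.
\]
The integral of the first term tends to zero in $L^q(\Omega)$ by \eqref{e:BDG}, the induction hypothesis, and dominated convergence
with the bound \eqref{e:pointwise}. That of the second term tends to zero by the Burkholder--Davis--Gundy inequality and dominated convergence,
since $J_\eps\to1$ strongly on $L^2(S^1)$. Dominated convergence in \eqref{e:Mink}, and then in the sum over $I$, now gives
$\E\|\Psi_\eps-\Psi_0\|_{q,T}^q\to0$.

\smallskip\noindent\emph{Proof of (b).} Each $Y^n_{t,s}(x,y)$ is an $n$-fold iterated It\^o integral of a deterministic function, so it
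lies in the $n$th chaos. Let $\eta\in L^2(\Omega)$ be orthogonal to the first four chaoses. By \eqref{e:PsiMoment}, the Bochner integral
$\E[\eta\Psi_\eps]$ exists in every $\CW_{q,T}$, and it vanishes by Fubini's theorem. By the Hahn--Banach theorem, any $\ell\in\CW^\star$ is a
finite sum of bounded functionals on these spaces. Hence $\ell(\Psi_\eps)\in L^2(\Omega)$ and $\E[\eta\,\ell(\Psi_\eps)]=0$, as required.

\smallskip\noindent\emph{Proof of (c).} By \eqref{e:moment} and the factorial decay of $c_n$, the series
$V_{t,s}=\sum_{n\ge0}Y^n_{t,s}$ almost surely converges absolutely in operator norm. By \eqref{e:ChenY}, almost surely
$V_{t,u}V_{u,s}=V_{t,s}$ for all dyadic $s<u<t$. Applying \eqref{e:moment} to the terms with $n\ge5$ gives
\[
\E\sum_{I\in\CD_T}|I|^{-\theta q}\|V_I-A_I\|^q\lesssim\sum_{I\in\CD_T}|I|^{7/2}<\infty\;,
\]
where $A$ is built from $\Psi_\eps$. Thus $V$ almost surely satisfies \eqref{e:charU}, and Proposition~\ref{prop:sew} implies that
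$V_{t,s}=U_{t,s}(\Psi_\eps)$ for dyadic $s<t$. Finally, by \eqref{e:defY} and stochastic Fubini, the partial sums
$\sum_{n\le N}Y^n_{t,s}f$ are the Picard iterates for the mild form of \eqref{e:SHEeps}. These converge in
$L^2(\Omega\times S^1)$ to its solution, so that $V_{t,s}f=Z_t$.
\end{proof}

\appendix
\section{Heat kernel bounds}\label{sec:heat}

Let $0<\tau\le T$. Periodising the Gaussian kernel gives $p_\tau(x)\lesssim\tau^{-1/2}e^{-x^2/4\tau}$ for $|x|\le\pi$.
Hence $\int p_\tau^a\lesssim\tau^{(1-a)/2}$ for every $a>0$, and
\begin{equation}\label{e:heat1}
\|p_\tau\|_\infty\lesssim\tau^{-\frac12}\;,\qquad\|p_\tau\|_{L^{q'}}\lesssim\tau^{-\frac1{2q}}\;,\qquad
\|p_\tau^{1/2}\|_{L^{q'}}\lesssim\tau^{\frac14-\frac1{2q}}\;.
\end{equation}
For $0<\gamma<\gamma+\kappa<1$, we also have
\begin{equation}\label{e:heat2}
\|P_\tau\|_{L^q\to\CC^\gamma}\lesssim\tau^{-\frac\gamma2-\frac1{2q}}\;,\qquad
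\|P_\tau-1\|_{\CC^{\gamma+\kappa}\to\CC^\gamma}\lesssim\tau^{\frac\kappa2}\;.
\end{equation}
For the first bound, write $P_\tau=P_{\tau/2}P_{\tau/2}$ and combine \eqref{e:heat1} with
$\|\partial_xp_\tau\|_{L^1}\lesssim\tau^{-1/2}$. For the second, interpolate between
$\|P_\tau f-f\|_\infty\lesssim\tau^{(\gamma+\kappa)/2}\|f\|_{\CC^{\gamma+\kappa}}$ and the boundedness of $P_\tau$ on
$\CC^{\gamma+\kappa}$.

\end{document}
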